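\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\wh}{\widehat}

\title{Learning the Adversarial Bayes Classifier in High Dimensions:\\ Attack Geometry and Optimal Sample Complexity}
\author{Claude}
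\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best classifier against an adversary is defined without any hypothesis class. We determine how many observations are needed to compete with it in high dimension. The labels are arbitrary, and the covariates have an unknown density that is bounded relative to the uniform law on the cube or to the Gaussian law. Under Euclidean attacks of radius $r$, reaching the optimal adversarial risk within $\eps$ takes $d^{\Theta(1/(r^2\eps))}$ observations when the dimension $d$ is large. We find the order of the logarithm of the sample complexity uniformly in $d$, $r$ and $\eps$, and hence the minimax rate for all sample sizes up to $e^d$. The upper bound combines a container theorem for pairs of distant sets with a dimension-free continuity of the optimal risk in the radius. Both hold for every log-concave reference measure. For an arbitrary attack norm, we bound the sample complexity above and below by the metric entropy of Lipschitz functions. For $\ell_p$ attacks of fixed radius there is a phase transition at $p=2$: the sample complexity is stretched exponential in $d$ for $1<p<2$, polynomial for $p=2$, and of order $\log d$ for $p>2$.
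\end{abstract}

{\small\noindent\textbf{Keywords.} Adversarial Bayes risk; minimax rates; curse of dimensionality; containers; displacement interpolation.\par}

\section{Introduction}

A classifier that is accurate on typical inputs may change its prediction under a very small perturbation \citep{Szegedy}. The usual response is to minimize a worst-case risk \citep{Madry}. The smallest value of this risk over all classifiers is the adversarial Bayes risk. It is the natural target for a nonparametric method, and the applications behind it involve thousands of features.

\citet{ZPY} recently found the minimax rate of the adversarial risk in excess of the \emph{ordinary} Bayes risk, under H\"older smoothness and a margin condition. Their rate is the sum of a statistical term and a term that depends on the attack radius. The second term does not vanish as the sample grows, so at a fixed radius the rate does not say whether a method approaches the best robust classifier. The first term has the form $n^{-c/d}$ and stays of order one until $n$ is exponential in the dimension.

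Three questions remain.
\begin{itemize}
\item How many observations are needed to reach the adversarial Bayes risk, in terms of the dimension, the radius and the accuracy?
\item Is smoothness needed, or does the attack itself regularize the problem?
\item How does the answer depend on the norm that defines the attack?
\end{itemize}
We answer them for covariates with a bounded density and with no assumption on the labels. Without an attack, no uniform rate exists in this model \citep{Devroye}. With an attack, the sample complexity is given in Table~\ref{tab:main}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Attack norm & Observations needed & Result\\
\midrule
$\ell_p$, $1<p<2$ & $\exp\{\Theta(d^{2/p-1}\log d)\}$ & Corollary~\ref{cor:lp}\\
$\ell_2$ & $d^{\Theta(1/(r^2\eps))}$ & Corollary~\ref{cor:main}\\
$\ell_p$, $2<p\le\infty$ & $\Theta(\log d)$ & Corollary~\ref{cor:lp}\\
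\bottomrule
\end{tabular}
\caption{Sample complexity of reaching the adversarial Bayes risk within $\eps$, for a small fixed radius $r$ and small fixed $\eps$, as $d\to\infty$. In the Euclidean row the implied constants do not depend on $r$ or $\eps$.}
\label{tab:main}
\end{table}

\subsection{Adversarial regret}

Let $(X,Y)$ have law $P$ on $\cX\times\{0,1\}$, where $\cX\subset\R^d$ is closed and convex. Fix a norm $\|\cdot\|$ and let $A_r(x):=\{x'\in\cX:\|x'-x\|\le r\}$. For a Borel classifier $f:\cX\to\{0,1\}$, put
\[
L_r(f):=P\{\exists x'\in A_r(X):f(x')\ne Y\},\qquad L_r^*:=\inf_fL_r(f).
\]
We call $L_r(f)-L_r^*$ the \emph{adversarial regret}. The comparison is with all classifiers at the same radius, and $L_r^*$ carries no multiplicative constant. The difficulty is that ordinary approximation does not control regret. In high dimension, changing $f$ on a set of tiny probability can expose almost every input to an attack.

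\subsection{Related work}

Sample complexity under attack has been studied in Gaussian mixture models \citep{Schmidt,Dan} and for classes of finite VC dimension \citep{MHS,Montasser,HS}. Those bounds depend on a parametric model or a hypothesis class. For the class of all classifiers, \citet{Bhagoji} and \citet{PJ} express $L_r^*$ as an optimal transport cost, and \citet{BC} prove consistency results. \citet{Jog} uses reverse isoperimetric inequalities, with constants exponential in $d$, to estimate $L_r^*$ for Gaussian-smoothed data. \citet{MMS} bound the distance from empirical adversarial minimizers to the Bayes classifier, using at least $r^{-Cd}$ observations.

The closest work is algorithmic. It builds on the low-degree method for sets of small surface area \citep{KOS}. \citet{LV} learn a robust classifier that competes with halfspaces. \citet{LMV} use optimization over polynomials to learn adversarially robust classifiers agnostically under Gaussian marginals, with a conditional extension to strongly log-concave marginals. We have not compared their guarantees with ours in detail, and we claim no priority for polynomial dependence on $d$ as such in the Euclidean Gaussian case. Our contribution there is the optimal exponent, with a lower bound that applies to every algorithm. To our knowledge this exponent and the results for other norms are new. The exponent is of order $1/\eps$, whereas approximating even one halfspace in $L^1$ requires degree of order $1/\eps^2$ \citep{DKPZ}. Our upper bound therefore uses a different method.

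Several tools come from elsewhere. The idea of placing all independent sets of a graph in a few containers is due to \citet{KW}, with general theories by \citet{BMS} and \citet{ST}. Our construction instead uses displacement interpolation \citep{McCann} and a form of Monge's shortening principle \citep[Chapter~8]{Villani}. The function $\Lambda_d$ in our rate also governs the approximation of Lipschitz functions by random features \citep{Hsu}. For $p>2$ we use the hypercontractive argument behind the junta theorem of \citet{Friedgut}, whose analogue for $\ell_\infty$-Lipschitz functions is due to \citet{Austin}.

\subsection{Organization}

Section~\ref{sec:setup} describes the optimal risk geometrically and states its continuity in the radius. Section~\ref{sec:minimax} gives matching bounds for Euclidean attacks, and Section~\ref{sec:norms} treats other norms. Section~\ref{sec:conclusion} discusses limitations. The proofs are in the appendices.

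\section{Problem formulation}
\label{sec:setup}

We write $|\cdot|$ for the Euclidean norm. The constants $c,C>0$ are universal unless stated otherwise.

\subsection{A geometric characterization of the optimal risk}

A \emph{pair} $S=(S_0,S_1)$ consists of two compact subsets of $\cX$. Its separation is
\[
\sep(S):=\inf\{\|x_1-x_0\|:x_0\in S_0,\ x_1\in S_1\},
\]
which is infinite if either set is empty. Inclusions and intersections of pairs are taken componentwise. For finite measures $\nu=(\nu_0,\nu_1)$ on $\cX$, let
\[
V_\nu(R):=\sup\{\nu_0(S_0)+\nu_1(S_1):\sep(S)>R\}.
\]
Identify $P$ with $(P_0,P_1)$, where $P_y(A):=P(X\in A,Y=y)$. Then
\begin{equation}
1-L_r^*=V_P(2r).
\label{eq:pairs}
\end{equation}
Indeed, $1-L_r(f)$ is the sum over $y$ of the $P_y$-mass of $\{x:f\equiv y\text{ on }A_r(x)\}$. Compact subsets of these two sets are more than $2r$ apart, because $\cX$ contains midpoints. Conversely, if $\sep(S)>2r$, the classifier
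\[
f_S(x):=\1\{\dist(x,S_1)\le r\}
\]
satisfies $1-L_r(f_S)\ge P_0(S_0)+P_1(S_1)$.

An \emph{$R$-matching} of $\nu$ is a measure on $\{(x_0,x_1):\|x_1-x_0\|\le R\}$ whose marginals are at most $\nu_0$ and $\nu_1$. The theorem of \citet{Strassen}, in its form for unequal masses \citep{PJ}, states that
\begin{equation}
\max\{\text{mass of an $R$-matching of }\nu\}
=\inf_{\sep(S)>R}\{\nu_0(S_0^c)+\nu_1(S_1^c)\}.
\label{eq:duality}
\end{equation}

\subsection{Model class and assumptions}

Let $\gamma$ be a known probability measure with a log-concave density on $\R^d$, and let $\cX$ be its support. We call $\gamma$ \emph{standard} if it is the uniform law on $[0,1]^d$ or the standard Gaussian law.

\begin{assumption}[Bounded density]
\label{ass:density}
The marginal of $X$ satisfies $P_X\le\mu_+\gamma$ for some $\mu_+\ge1$.
\end{assumption}

Let $\cP$ be the class of all $P$ satisfying Assumption~\ref{ass:density}. On the cube this keeps only the density upper bound from the model of \citet{AT} and \citet{ZPY}. For estimators $\wh f$ based on $n$ independent observations, possibly randomized, define
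\[
\cR_{n,r}:=\inf_{\wh f}\sup_{P\in\cP}\{\E L_r(\wh f)-L_r^*\},
\qquad
n^*(r,\eps):=\min\{n:\cR_{n,r}\le\eps\}.
\]

\begin{theorem}
\label{thm:radius}
For every norm, every $P\in\cP$ and all $0<r\le r'$,
\[
0\le L_{r'}^*-L_r^*\le4\mu_+\log(r'/r).
\]
\end{theorem}

\begin{remark}
The bound does not involve $d$. It turns any guarantee against the optimal risk at radius $(1+\tau)r$ into a guarantee at radius $r$, at a cost of $4\mu_+\tau$.
\end{remark}

\section{Minimax rates under Euclidean attacks}
\label{sec:minimax}

In this section $\|\cdot\|=|\cdot|$.

\subsection{Container classifier and upper bound}

Let $N_\gamma(\lambda)$ be the dimension of the spectral subspace for $[0,\lambda]$ of the operator associated with the Dirichlet form $\int|\nabla u|^2d\gamma$ on $H^1(\gamma)$. The eigenfunctions are products of cosines on the cube and Hermite polynomials for the Gaussian law. For standard $\gamma$ this gives
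\begin{equation}
N_\gamma(\lambda)\le\binom{d+\lfloor\lambda\rfloor}{d}.
\label{eq:count}
\end{equation}
The same bound holds for densities $e^{-W}$ with $\nabla^2W\succeq I$ \citep{Milman}. For two pairs, write $\gamma(S\setminus U):=\gamma(S_0\setminus U_0)+\gamma(S_1\setminus U_1)$. The next theorem says that every well separated pair is almost contained in a member of one small family of separated pairs.

\begin{theorem}[Containers]
\label{thm:containers}
Let $R>0$, $\lambda\ge2R^{-2}$ and $N_\gamma(\lambda)<\infty$. There is a family $\mathcal U$ of pairs, each of separation greater than $R$, such that
\[
\log|\mathcal U|\le CN_\gamma(\lambda)\log^2(\lambda R^2)
\]
and every pair $S$ with $\sep(S)\ge R+2/(\lambda R)$ satisfies
\[
\min_{U\in\mathcal U}\gamma(S\setminus U)\le\frac{C}{\lambda R^2}.
\]
\end{theorem}

The proof improves the containers one scale at a time. Suppose the current container has separation $\sqrt{R^2-\Delta}$. Its nearly shortest segments that meet $S_0$ and those that meet $S_1$ have midpoints at distance of order $\sqrt\Delta$. This is much larger than the gain $\Delta/R$ in separation that we seek. Eigenfunctions with eigenvalue of order $1/\Delta$ can therefore tell the two kinds of segments apart.

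Take $R=2r$, and let $\wh L_r$ be the empirical adversarial risk. The \emph{container classifier} $\wh f_\lambda$ minimizes $\wh L_r$ over $\{f_U:U\in\mathcal U\}$.

\begin{theorem}
\label{thm:upper}
Let $\lambda\ge r^{-2}$ and $N_\gamma(\lambda)<\infty$. For every distribution $P$ on $\cX\times\{0,1\}$ and every $M>0$,
\[
\E L_r(\wh f_\lambda)-L_r^*
\le\frac{CM}{\lambda r^2}
+C\log(4\lambda r^2)\sqrt{\frac{N_\gamma(\lambda)}n}
+(P_X-M\gamma)_+(\cX).
\]
The same bound holds for $\E|\wh L_r(\wh f_\lambda)-L_r^*|$.
\end{theorem}

For $P\in\cP$ and $M=\mu_+$ the last term vanishes. The second statement gives an estimator of the adversarial Bayes risk itself. Minimizing over all classifiers would not do this. For standard $\gamma$, $P\in\cP$, fixed $r$ and $n\le e^{cd}$, the observations are typically more than $2r$ apart, and the unrestricted minimum of $\wh L_r$ is then zero.

\subsection{Geometric mechanism for the lower bound}

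Start from a classifier with about $1/r$ parallel flat boundaries. Displace each boundary by a random function of the remaining coordinates, with height $\theta$ and frequency $\sqrt k$. If the labels favor the displacement, it gains accuracy of order $\theta$ per boundary. It also tilts the boundary, which widens the vulnerable band by about $r\theta^2k$. The best choice $\theta\asymp1/(rk)$ leaves a total gain of order $1/(kr^2)$. An estimator cannot collect this gain until it has learned the displacement, which has
\[
Q(d-1,k)\ \text{ coefficients},\qquad Q(\ell,k):=\#\{\omega\in\mathbb Z^\ell:|\omega|^2\le k\}.
\]

\begin{theorem}
\label{thm:lower}
Let $\gamma$ be standard, $d\ge2$ and $0<r\le1/16$. There is a universal $c_0\in(0,1)$ such that, for all $n$ and all $k\ge r^{-2}$,
\[
\cR_{n,r}\ge\frac{c_0}{kr^2}-\sqrt{\frac{2n}{Q(d-1,k)}}.
\]
This holds even if $P_X=\gamma$ is known.
\end{theorem}

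Define
\[
\Lambda_d(k):=
\begin{cases}
k\log(ed/k),&0<k\le d,\\
d\log(ek/d),&k>d.
\end{cases}
\]
Theorems~\ref{thm:upper} and~\ref{thm:lower} combine to give our main result.

\begin{corollary}
\label{cor:main}
There are universal $d_0$ and $\eps_0>0$ with the following property. If $\gamma$ is standard, $d\ge d_0$, $0<r\le1/16$ and $0<\eps\le\eps_0$, then
\begin{equation}
\log n^*(r,\eps)\asymp\Lambda_d\Bigl(\frac1{r^2\eps}\Bigr).
\label{eq:main}
\end{equation}
Moreover, for $3\le n\le e^d$,
\begin{equation}
\cR_{n,r}\asymp\min\Bigl\{1,\ \frac{\log(ed/\log n)}{r^2\log n}\Bigr\}.
\label{eq:rate}
\end{equation}
The implied constants depend only on $\mu_+$.
\end{corollary}

In particular, $n^*(r,\eps)=d^{\Theta(1/(r^2\eps))}$ once $d\ge(r^2\eps)^{-2}$. With $n=d^a$ observations and $d$ large, the minimax regret is of order $\min\{1,1/(ar^2)\}$. Knowing the marginal does not change these orders.

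\section{General attack norms}
\label{sec:norms}

Now let the norm be arbitrary. Let $\Lip(b)$ be the class of functions $\cX\to[0,1]$ that are $b$-Lipschitz for this norm. Let $H(b,\delta)$ be the logarithm of the largest number of members of $\Lip(b)$ whose pairwise $L^1(\gamma)$ distances exceed $\delta$.

\begin{theorem}
\label{thm:general}
For every norm, every log-concave $\gamma$, $r>0$ and $0<\eps<1$,
\[
\frac{H(\eps/r,\,20\eps)-\log2}{\log(2+1/\eps)}
\le n^*(r,\eps)\le
1+\frac2{\eps^2}\,H\Bigl(\frac1r,\ \frac{\eps^2}{256\mu_+^2}\Bigr).
\]
\end{theorem}

The dimension enters only through $H$. Along any sequence of norms and reference measures, with $\mu_+$ fixed, $n^*$ is thus polynomial in $d$ for all fixed $r,\eps$ if and only if $H$ is polynomial in $d$ for all fixed $b,\delta$.

\begin{corollary}
\label{cor:lp}
Let $\gamma$ be standard, let the attack norm be $\ell_p$, and let $1/p+1/q=1$. Fix $\mu_+$ and $0<\eps<1/60$, and let $d\to\infty$. Constants may depend on all fixed parameters.
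\begin{enumerate}
\item[(i)] If $2<p\le\infty$ and $r\in(0,1/60)$ is fixed, then $n^*(r,\eps)\asymp\log d$. Moreover, every $P\in\cP$ admits a classifier with regret at most $\eps$ that depends on a bounded number of coordinates.
\item[(ii)] If $1<p<2$ and $r>0$ is fixed, then $\log n^*(r,\eps)\asymp d^{2/p-1}\log d$.
\item[(iii)] If $1\le p\le\infty$ and $r=d^{-a}$ for a fixed $a>0$, then $\log n^*(r,\eps)=d^{\min\{1,\zeta\}+o(1)}$, where $\zeta=2a+2/p-1$ for $p\le2$ and $\zeta=aq$ for $p\ge2$.
\end{enumerate}
\end{corollary}

\begin{remark}
A weaker attack can be harder to learn against, because it leaves a more complicated optimal classifier. The $\ell_\infty$ ball of radius $d^{-1/2}$ lies inside the Euclidean unit ball. The first attack requires $\exp(d^{1/2+o(1)})$ observations, while polynomially many suffice for the second.
\end{remark}

\section{Conclusion and Discussion}
\label{sec:conclusion}

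For data with a bounded density, the attack can replace smoothness. Its radius sets the resolution at which the labels must be learned, and its norm decides whether that resolution costs logarithmically, polynomially or exponentially many observations.

The results have limits. They are informative in high dimension only when most of $P_X$ has a density bounded independently of $d$. Corollary~\ref{cor:main} determines $\log n^*$ up to constant factors, so it does not identify the exact power of $n$ in a fixed dimension. The constants in Corollary~\ref{cor:lp}(i) grow very quickly as $r$ and $\eps$ decrease. Finally, the container classifier is not computationally efficient. We do not know whether running time $d^{O(1/(r^2\eps))}$ is possible.

\appendix
\paragraph{Notation for the appendix.}
For points $x_0,x_1$ and $s\in[0,1]$, write $x_s:=(1-s)x_0+sx_1$, and likewise $Z_s$ for random vectors. The norm of $L^b(\gamma)$ is $\|\cdot\|_{L^b}$. By Hoeffding's lemma, a minimizer $\wh f$ of $\wh L_r$ over a finite family $\mathcal F$ satisfies
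\begin{equation}
\E L_r(\wh f)\le\min_{\mathcal F}L_r+\sqrt{\frac{\log|\mathcal F|}{2n}},
\qquad
\E\max_{\mathcal F}|\wh L_r-L_r|\le\sqrt{\frac{\log(2|\mathcal F|)}{2n}}.
\label{eq:erm}
\end{equation}

\section{Proof of continuity in the radius}

Theorem~\ref{thm:radius} follows from \eqref{eq:pairs} and the next lemma, applied along ever finer subdivisions of $[2r,2r']$.

\begin{lemma}
\label{lem:radius}
If $\nu_0,\nu_1\le M\gamma$ and $R,\tau>0$, then $V_\nu(R)\le V_\nu(R+\tau)+4M\tau/R$.
\end{lemma}

\begin{proof}
Let $\pi$ be a largest $(R+\tau)$-matching of $\nu$, and let $\sep(S)>R$. By \eqref{eq:duality},
\[
m:=\pi(S_0\times S_1)\ge\nu_0(S_0)+\nu_1(S_1)-V_\nu(R+\tau).
\]
It suffices to show that $m\le4M\tau/R$, and we may assume $m>0$. The normalized marginals of $\pi$ restricted to $S_0\times S_1$ have densities at most $M/m$ with respect to $\gamma$. They admit a coupling in which all distances are at most $R+\tau$.

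Fix $\tau'>\tau$. Mollifying the norm and adding a small multiple of $|\cdot|^2$ gives a smooth, strongly convex cost that is arbitrarily close to the norm on bounded sets. Lemma~\ref{lem:interpolation} below therefore provides a coupling $(Z_0,Z_1)$ of the two marginals such that $\E\|Z_1-Z_0\|\le R+\tau'$ and every $Z_s$ has density at most $M/m$.

We have $\|Z_1-Z_0\|>R$ almost surely. By Markov's inequality, $\|Z_1-Z_0\|\le R':=R+2\tau'$ with probability at least $1/2$. On this event, $\phi:=\dist(\cdot,S_0)$ satisfies
\[
sR'-2\tau'=R-(1-s)R'\le\phi(Z_s)\le sR'.
\]
Hence $1/2\le(M/m)\,\gamma\{sR'-2\tau'\le\phi\le sR'\}$ for every $s\in(0,1)$. A given point satisfies these inequalities for a set of $s$ of length at most $2\tau'/R$. Integrating over $s$ gives $m\le4M\tau'/R$. Let $\tau'\downarrow\tau$.
\end{proof}

The following lemma is the usual Jacobian inequality for displacement interpolation \citep{McCann}. We include the argument because we need a general cost.

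\begin{lemma}
\label{lem:interpolation}
Let $\Psi\in C^2(\R^d)$ be strongly convex. Let $\rho_0\gamma$ and $\rho_1\gamma$ be compactly supported probability measures, and let their coupling $(Z_0,Z_1)$ minimize $\E\Psi(Z_1-Z_0)$. For $0<s<1$, the law of $Z_s$ has a density $\rho_s$ with respect to $\gamma$, and
\[
\rho_s(Z_s)\le\rho_0(Z_0)^{1-s}\rho_1(Z_1)^s\quad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
By \citet{GM}, $Z_1=T(Z_0)$ for a map that is injective on a set of full measure. Moreover, there is a potential $\psi$ that is an infimum of functions $\Psi(y-\cdot)+\text{const}$, with $y$ in a compact set, and the infimum at $x$ is attained by $y=T(x)$. Thus $\psi$ is locally semiconcave and has two derivatives almost everywhere. At such points,
\[
\nabla\psi(x)=-\nabla\Psi(T(x)-x),\qquad
\nabla^2\psi(x)\preceq A:=\nabla^2\Psi(T(x)-x).
\]
The approximate differential $DT=A^{-1}(A-\nabla^2\psi)$ therefore has nonnegative eigenvalues. For $T_s:=(1-s)\,\mathrm{id}+sT$, the inequality of arithmetic and geometric means gives $\det DT_s\ge(\det DT)^s$.

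The map $T_s$ is also injective on a set of full measure. To see this, suppose that $x+sv=x'+sv'$, where $v=T(x)-x$ and $v'=T(x')-x'$ differ. Then $T(x)-x'=(1-s)v+sv'$ and $T(x')-x=sv+(1-s)v'$. By strict convexity, exchanging the two targets lowers the cost, which contradicts cyclical monotonicity.

Let $g_s$ denote the Lebesgue density of $Z_s$. The change of variables formula for injective, approximately differentiable maps \citep[Lemma~5.5.3]{AGS} gives $\det DT=g_0(Z_0)/g_1(Z_1)>0$. It then shows that $g_s$ exists and that
\[
g_s(Z_s)=g_0(Z_0)/\det DT_s\le g_0(Z_0)^{1-s}g_1(Z_1)^s.
\]
Divide by the density of $\gamma$ at $Z_s$ and use its log-concavity.
\end{proof}

\section{Proof of the upper bound}

\subsection{Separating distant sets}

A family $\mathcal G$ of Borel sets is \emph{$(\rho,\delta)$-separating} if, for every pair $(M_0,M_1)$ of separation at least $\rho$, some $G\in\mathcal G$ satisfies $\gamma(M_0\cap G)+\gamma(M_1\setminus G)\le\delta$.

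\begin{lemma}
\label{lem:separate}
If $e^{-\rho\sqrt\lambda/4}\le\beta\le1$, there is a $(\rho,72\beta^2)$-separating family with at most $(3/\beta)^{N_\gamma(\lambda)}$ members.
\end{lemma}

\begin{proof}
Let $T_t$ be the semigroup of the Dirichlet form. If $\psi$ is bounded and $b$-Lipschitz, then
\[
\frac d{dt}\int e^{2\psi}(T_tu)^2d\gamma\le2b^2\int e^{2\psi}(T_tu)^2d\gamma.
\]
For sets $A,B$ at distance at least $a$, take $\psi=b\min\{\dist(\cdot,B),a\}$ and $b=a/(2t)$. This gives the Davies--Gaffney bound $\|\1_AT_t\1_B\|_{L^2}\le e^{-a^2/(4t)}$ \citep{Davies}.

Let $B:=\{x\in\cX:\dist(x,M_1)\le\rho/2\}$ and $t:=\rho/(4\sqrt\lambda)$. Since $T_t1=1$, the function $u:=T_t\1_B$ satisfies
\[
\|\1_{M_0}u\|_{L^2}\le\beta,\qquad\|\1_{M_1}(1-u)\|_{L^2}\le\beta.
\]
It also lies within $e^{-\lambda t}\le\beta$ of the unit ball of the spectral subspace for $[0,\lambda]$. Fix a $\beta$-net of that ball with at most $(3/\beta)^{N_\gamma(\lambda)}$ points. Some $g$ in the net satisfies both displayed bounds with $3\beta$ in place of $\beta$. By Chebyshev's inequality, the sets $\{g>1/2\}$ form the required family.
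\end{proof}

\subsection{One refinement step}

\begin{lemma}
\label{lem:refine}
Let $0<\Delta\le R^2$, and let $U$ be a pair with $\sep(U)^2\ge R^2-\Delta$. Let $\mathcal S$ be a finite family of pairs $S\subset U$ with $\sep(S)\ge R$. Let $\mathcal G$ be a finite $(\sqrt\Delta/10,\delta)$-separating family, with $\delta>0$. Then there are at most $|\mathcal G|$ pairs $U'$ with $\sep(U')^2>R^2-\frac78\Delta$ such that each $S\in\mathcal S$ satisfies, for one of them,
\[
\gamma(S\setminus U')\le82\,\frac\Delta{R^2}\,\delta^{1/3}.
\]
\end{lemma}

\begin{proof}
If $U_0$ or $U_1$ is empty, take $U'=U$. Otherwise, call $(x_0,x_1)\in U_0\times U_1$ \emph{short} if $|x_1-x_0|^2\le R^2-\frac34\Delta$. Put $\phi:=\dist(\cdot,U_0)$ and $I:=[9/20,1/2]$. Since $\phi\ge\sqrt{R^2-\Delta}\ge R-\Delta/R$ on $U_1$, every short segment satisfies
\begin{equation}
sR-\Delta/R\le\phi(x_s)\le sR.
\label{eq:level}
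\end{equation}

\medskip\noindent\emph{Step 1: the middle parts are far apart.}
For $S\in\mathcal S$ and $y\in\{0,1\}$, define the compact set
\[
M_y(S):=\{x_s:\ (x_0,x_1)\text{ is short},\ x_y\in S_y,\ s\in I\}.
\]
Take short $(x_0,x_1)$ and $(x_0',x_1')$ with $x_1\in S_1$ and $x_0'\in S_0$. Then
\begin{align*}
2\langle x_1-x_1',x_0-x_0'\rangle
&=|x_1-x_0'|^2+|x_1'-x_0|^2-|x_1-x_0|^2-|x_1'-x_0'|^2\\
&\ge R^2+(R^2-\Delta)-2(R^2-\tfrac34\Delta)=\Delta/2.
\end{align*}
The inequality $|a+b|^2\ge4\langle a,b\rangle$ now gives $|x_s-x_s'|^2\ge s(1-s)\Delta$. Thus, for $s,s'\in I$,
\begin{equation}
|x_s-x'_{s'}|\ge0.49\sqrt\Delta-|s-s'|R.
\label{eq:apart}
\end{equation}
If $\sqrt\Delta\ge R/4$, then $|s-s'|R\le\sqrt\Delta/5$ and the right side is at least $0.29\sqrt\Delta$. If $\sqrt\Delta<R/4$, then \eqref{eq:level} gives $|x_s-x'_{s'}|\ge|s-s'|R-\sqrt\Delta/4$. Adding this to \eqref{eq:apart} yields $|x_s-x'_{s'}|\ge0.12\sqrt\Delta$. In both cases $M_0(S)$ and $M_1(S)$ are at distance at least $\sqrt\Delta/10$.

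Assign to each $S$ a set $G\in\mathcal G$ for which
\[
B(S):=(M_0(S)\cap G)\cup(M_1(S)\setminus G)
\]
has measure at most $\delta$. Fix $G$, and let $\mathcal S_G$ be the pairs assigned to it. We construct one $U'$ for all of $\mathcal S_G$.

\medskip\noindent\emph{Step 2: a container for a random pair.}
Let $S$ be a random element of $\mathcal S_G$ with an arbitrary law. Put
\[
a_y(x):=\Pp\{x\in S_y\},\qquad b(x):=\Pp\{x\in B(S)\},
\]
so that $\int b\,d\gamma\le\delta$. Let $(x_0,x_1)$ be short and $s\in I$. If $x_s\in G$, then $a_0(x_0)\le b(x_s)$. If $x_s\notin G$, then $a_1(x_1)\le b(x_s)$. Since $a_y\le1$ and $s,1-s\ge1/3$,
\begin{equation}
a_0(x_0)^{1-s}a_1(x_1)^s\le b(x_s)^{1/3}.
\label{eq:ab}
\end{equation}

Consider a $\sqrt{R^2-7\Delta/8}$-matching of $(a_0\gamma,a_1\gamma)$ with mass $m>0$. Its normalized marginals have densities $\rho_y\le a_y/m$. Let $(Z_0,Z_1)$ be their optimal coupling for the quadratic cost. It takes values in $U_0\times U_1$, so $|Z_1-Z_0|^2-(R^2-\Delta)$ is nonnegative. By optimality, the mean of this variable is at most $\Delta/8$. Hence $(Z_0,Z_1)$ is short with probability at least $1/2$.

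On this event, Lemma~\ref{lem:interpolation} and \eqref{eq:ab} give $\rho_s(Z_s)\le b(Z_s)^{1/3}/m$, and $Z_s$ satisfies \eqref{eq:level}. Integrating $\rho_s$ over the set where both conditions hold, we obtain
\[
\frac12\le\frac1m\int b^{1/3}\,\1\{sR-\Delta/R\le\phi\le sR\}\,d\gamma,\qquad s\in I.
\]
Integration over $I$ and Jensen's inequality give $m\le40\sigma$, where $\sigma:=(\Delta/R^2)\delta^{1/3}$. By \eqref{eq:duality},
\[
\inf\{\E\gamma(S\setminus U'):\sep(U')^2>R^2-\tfrac78\Delta\}\le40\sigma.
\]

\medskip\noindent\emph{Step 3: a common container.}
The last bound holds for every law on the finite set $\mathcal S_G$. By the separating hyperplane theorem in $\R^{\mathcal S_G}$, there are finitely many pairs $U^i$ with $\sep(U^i)^2>R^2-\frac78\Delta$ and weights $w_i\ge0$ summing to one such that
\[
\sum_iw_i\,\gamma(S\setminus U^i)\le41\sigma\qquad\text{for all }S\in\mathcal S_G.
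\]
Define the compact sets $U'_y:=\{x:\sum_iw_i\1\{x\in U^i_y\}>1/2\}$. Any $x_0\in U_0'$ and $x_1\in U_1'$ belong to a common $U^i$, so $U'$ has the required separation. Markov's inequality gives $\gamma(S\setminus U')\le82\sigma$.
\end{proof}

\subsection{Combination of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
Let $R_1^2:=R^2+2/\lambda$ and $K:=\lambda R_1^2$. Then $R_1\le R+1/(\lambda R)$ and $\lambda R^2\le K\le2\lambda R^2$. Fix a closed ball $B$ with $\gamma(B^c)\le1/K$ and a grid of closed cubes of diameter $1/(2\lambda R)$. Given $S$ as in the theorem, replace $S_y$ by the union of the cubes meeting $S_y\cap B$, intersected with $\cX\cap B$. This loses measure at most $1/K$ and leaves separation at least $R_1$. It therefore suffices to treat a finite family of pairs in $\cX\cap B$ with separation at least $R_1$.

Let $\Delta_j:=(7/8)^jR_1^2$, and let $J\le C\log K$ be the first index with $\Delta_J\le1/\lambda$. Start with the single container $(\cX\cap B,\cX\cap B)$. At step $j=0,\ldots,J-1$, each pair is assigned to a container with squared separation at least $R_1^2-\Delta_j$. Intersect the pair with its container. Then apply Lemma~\ref{lem:refine}, with $R_1$ and $\Delta_j$, to each container and the pairs assigned to it. Use the separating family of Lemma~\ref{lem:separate} with
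\[
\beta_j:=\max\{e^{-\sqrt{\lambda\Delta_j}/40},K^{-2}\}.
\]

Each step multiplies the number of containers by at most $(3K^2)^{N_\gamma(\lambda)}$, which gives the bound on $|\mathcal U|$. The final containers have squared separation at least $R_1^2-1/\lambda>R^2$. The measure lost by any pair over all steps is at most
\[
C\sum_{j<J}\frac{\Delta_j}{R_1^2}\beta_j^{2/3}
\le\frac CK\sum_{j<J}\lambda\Delta_j\,e^{-\sqrt{\lambda\Delta_j}/60}+\frac C{K^{4/3}}
\le\frac CK.
\]
The last sum is bounded because the numbers $\lambda\Delta_j$ form a geometric sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\nu_y$ be $P_y$ multiplied by the density of $P_X\wedge M\gamma$ with respect to $P_X$. Then $\nu_y\le P_y$ and $\nu_y\le M\gamma$, and the total mass removed is $\omega:=(P_X-M\gamma)_+(\cX)$. With $R=2r$, Theorem~\ref{thm:containers} and Lemma~\ref{lem:radius} give
\begin{align*}
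\max_{U\in\mathcal U}\{1-L_r(f_U)\}
&\ge V_\nu\Bigl(R+\frac2{\lambda R}\Bigr)-\frac{CM}{\lambda R^2}\\
&\ge V_\nu(R)-\frac{CM}{\lambda R^2}
\ge1-L_r^*-\omega-\frac{CM}{\lambda R^2}.
\end{align*}
Both claims now follow from \eqref{eq:erm}.
\end{proof}

\section{Proof of the lower bound}

Write $\gamma=\gamma_1^{\otimes d}$. After a translation, $\gamma_1$ is uniform on $[0,1]$ or equals $N(1/2,1)$. Its distribution function $F$ is $1$-Lipschitz, and we apply $F$ to vectors coordinatewise. Its density $\varphi$ has maximum $\varphi_0\ge1/3$ and satisfies $\varphi\ge\frac78\varphi_0$ on $[0,1]$. Let $\chi(u):=\max\{-1,\min\{1,u\}\}$.

\subsection{A random field that is hard to learn}

Let $z\in\R^\ell$ denote $\ell$ fixed coordinates of $x$, and let $Q:=Q(\ell,k)$. With independent standard Gaussian coefficients $g_\omega$, define
\[
w(z):=Q^{-1/2}\sum_{\omega\in\mathbb Z^\ell,\ |\omega|^2\le k}g_\omega
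\bigl\{\cos(2\pi\omega\cdot F(z))+\sin(2\pi\omega\cdot F(z))\bigr\}.
\]

\begin{lemma}
\label{lem:field}
Let $G$ be a standard Gaussian vector in $\R^\ell$.
\begin{enumerate}
\item[(i)] Each $w(z)$ is standard normal, and $\E\chi(w(z))^2\ge1/2$.
\item[(ii)] For every set $B\ni0$ and every continuous $b$ with $b(0)=0$,
\[
\E\sup_{v\in B}\{|w(z+v)-w(z)|-b(v)\}
\le2\,\E\sup_{v\in B}\{2\pi\sqrt{k/\ell}\,\langle G,v\rangle-b(v)\}.
\]
\item[(iii)] Let $X_1,\ldots,X_n$ be independent of $w$, with binary labels that may depend on $w$. If $\xi:\cX\to[-1,1]$ is computed from these data and independent randomness, then
\[
\E\int\chi(w)\,\xi\,d\gamma\le\sqrt{2n/Q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The frequency set is invariant under sign changes and permutations of the coordinates. Hence the covariance of $w$ is $Q^{-1}\sum_\omega\cos\{2\pi\omega\cdot(F(z)-F(z'))\}$. This gives (i), since $\E\min\{1,G_1^2\}>0.51$. The same symmetry gives
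\[
\E\{w(z)-w(z')\}^2\le4\pi^2(k/\ell)|z-z'|^2.
\]
The supremum on the left of (ii) is at most the sum of the two one-sided suprema, both of which are nonnegative. Apply to each the Sudakov--Fernique inequality for Gaussian processes with equal means \citep[Theorem~2.2.3]{Adler}.

For (iii), condition on the covariates and the independent randomness. Then $\xi$ is one of at most $2^n$ fixed functions. The basis functions in $w$ are orthonormal in $L^2(\gamma)$. For fixed $\xi$, the integral is therefore an odd, $Q^{-1/2}$-Lipschitz function of the coefficients. By Gaussian concentration it is centered and sub-Gaussian with variance proxy $1/Q$. The expected maximum of $2^n$ such variables is at most $\sqrt{2n\log2/Q}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Write $x=(t,z)$ with $z\in\R^{d-1}$, and take $\ell=d-1$. Divide $[0,1]$ into $m:=\lfloor1/(8r)\rfloor$ equal stripes. Each has width at least $8r$, and there are $m-1\ge1/(24r)$ interfaces between them. Let $\bar f(t)$ alternate between $0$ and $1$ on the stripes, and continue it as a constant on each side of $[0,1]$.

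Define $P^w$, with marginal $\gamma$, as follows. Outside $0\le t\le1$, set $Y=\bar f(t)$. Inside, the label $y=\bar f(t)$ has density
\[
\varphi_0\bigl\{\tfrac34+\tfrac18(2y-1)\chi(w(z))\bigr\}
\]
with respect to $dt\,\gamma_1^{\otimes(d-1)}(dz)$. The other label receives the remainder of $\varphi(t)$, which is nonnegative. Let $\bar P$ be the distribution with $w\equiv0$. Write $L^w$ and $\bar L$ for the adversarial risks under $P^w$ and $\bar P$.

\medskip\noindent\emph{Step 1: $\bar f$ is optimal under $\bar P$.}
On each stripe, the majority label has density $\frac34\varphi_0$ and the minority label has density at most $\frac14\varphi_0$. The risk $\bar L(\bar f)$ is the total minority mass plus $\frac32\varphi_0r(m-1)$. We build a $2r$-matching of this mass that keeps $z$ fixed.

At each interface, match the majority masses within distance $2r$ on its two sides by translation. Match the minority mass within distance $2r$ of an interface to the majority mass located $2r$ farther into the same stripe. Match all other minority mass in place. The last two operations use majority density at most $\frac12\varphi_0$, and only at distance at least $2r$ from the interfaces. So this is a matching, and \eqref{eq:pairs} and \eqref{eq:duality} give $\bar L(f)\ge\bar L(\bar f)$ for all $f$.

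\medskip\noindent\emph{Step 2: an estimator gains little.}
For every classifier, $L^w(f)=\bar L(f)-\int\chi(w)\,\xi_f\,d\gamma$, where
\[
\xi_f(x):=\frac{\varphi_0}{8\varphi(t)}\1\{0\le t\le1\}
\bigl[\1\{f\equiv1\text{ on }A_r(x)\}-\1\{f\equiv0\text{ on }A_r(x)\}\bigr].
\]
Since $|\xi_f|\le1$, Step~1 and Lemma~\ref{lem:field}(iii) give
\begin{equation}
\E L^w(\wh f)\ge\bar L(\bar f)-\sqrt{2n/Q}.
\label{eq:learner}
\end{equation}

\medskip\noindent\emph{Step 3: knowing $w$ gains more.}
Let $\theta:=1/(1280rk)\le r$ and $u(z):=\theta\chi(w(z))$. Obtain $f_w$ from $\bar f$ by moving each interface a signed distance $u(z)$ toward its side with label $0$. Define
\[
D(z):=\sup_{v\in\R^{d-1}}\Bigl\{\theta|w(z+v)-w(z)|-\frac{|v|^2}{2r}\Bigr\}.
\]
Lemma~\ref{lem:field}(ii) gives $\E D(z)\le4\pi^2r\theta^2k\le40r\theta^2k$.

An attack that changes $z$ by $v$ changes $t$ by at most $r-|v|^2/(2r)$. It changes $u$ by at most $D(z)+|v|^2/(2r)$. Hence $f_w$ is constant on $A_r(t,z)$ whenever $t$ is farther than $r+D(z)$ from all the moved interfaces.

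Fix $z$ and an interface, and compare $f_w$ with $\bar f$. Moving the band of half-width $r$ by $u$ changes the robustly correct mass with label $1$ by $u\varphi_0(\frac34+\frac18\chi(w))$. It changes the mass with label $0$ by $-u\varphi_0(\frac34-\frac18\chi(w))$. The net gain is $\frac14\varphi_0\theta\chi(w)^2$. Widening the band by $D(z)$ on both sides costs at most $2\varphi_0D(z)$. Since $\E L^w(\bar f)=\bar L(\bar f)$, we obtain
\[
\E L^w(f_w)\le\bar L(\bar f)-(m-1)\varphi_0\Bigl(\frac\theta8-80r\theta^2k\Bigr)
\le\bar L(\bar f)-\frac{c_0}{kr^2}.
\]
Subtract this from \eqref{eq:learner}. The worst-case regret is at least the average regret over $w$, which proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:main}}

The function $\Lambda_d(k)$ is increasing in both arguments and homogeneous of degree one in $(d,k)$. In particular, $\Lambda_d(Ak)\le A\Lambda_d(k)$ for $A\ge1$. For $k\ge1$,
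\begin{equation}
\log\binom{d+\lfloor k\rfloor}d\le2\Lambda_d(k),\qquad
\log Q(d,k)\ge c\Lambda_d(k).
\label{eq:Lambda}
\end{equation}
The first bound follows from $\binom ab\le(ea/b)^b$. For the second, use $Q(d,k)\ge2^k\binom dk$ for integers $k\le d$, and $Q(d,k)\ge(1+\sqrt{k/d})^d$ for $k\ge d$.

Let $k:=1/(r^2\eps)$. Theorem~\ref{thm:upper} with $\lambda=C\mu_+k$, together with \eqref{eq:count} and \eqref{eq:Lambda}, gives $\log n^*\le C(\mu_+)\{\Lambda_d(k)+\log k\}$. For $\eps\le c_0/2$, Theorem~\ref{thm:lower} applies with $c_0k/2$ and gives
\[
n^*\ge\tfrac12\eps^2Q(d-1,c_0k/2),\qquad\text{so}\qquad
\log n^*\ge c\Lambda_d(k)-3\log k.
\]
If $d\ge d_0$ and $k\ge d_0^2$, then $\Lambda_d(k)\ge\Lambda_{d_0}(k)\ge\frac12d_0\log k$. Taking $d_0$ large and then $\eps_0$ small proves \eqref{eq:main}.

For \eqref{eq:rate}, put $\kappa:=\log n/\log(ed/\log n)$. Then $\kappa\le d$ and $\log n\le\Lambda_d(\kappa)\le2\log n$. For $A\ge1$ and all $\kappa\le d$,
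\[
\frac{\Lambda_d(\kappa/A)}{\Lambda_d(\kappa)}\le\frac{\log(eA)}A,
\qquad
\frac{\Lambda_d(A\kappa)}{\Lambda_d(\kappa)}\ge
\min\Bigl\{\frac{\sqrt A}{\log(e\sqrt A)},\ \log(e\sqrt A)\Bigr\}.
\]
The second inequality follows by separating the cases $\kappa\le d/\sqrt A$ and $\kappa>d/\sqrt A$. Choose $A$ large in terms of $\mu_+$. By \eqref{eq:main}, $n^*(r,\eps)\le n$ for $\eps=A/(r^2\kappa)$ if this number is at most $\eps_0$. Otherwise the bound $\cR_{n,r}\le1$ suffices. Also, $n^*(r,\eps)>n$ for $\eps=\min\{\eps_0,1/(Ar^2\kappa)\}$. Since $\cR_{n,r}$ is nonincreasing in $n$, \eqref{eq:rate} follows.\qed

\section{Proofs for general attack norms}

\subsection{Proof of Theorem~\ref{thm:general}}

\emph{Upper bound.}
Put $\tau:=\eps/(16\mu_+)$ and $R:=2r(1+\tau)$. A maximal $\tau^2$-packing of $\Lip(1/R)$ is a $\tau^2$-cover, and it has at most $\exp H(1/r,\tau^2)$ members. Let $\mathcal F$ consist of the classifiers $\1\{\phi'>1/2\}$ for $\phi'$ in this cover.

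Given a pair with $\sep(S)>R$, let $\phi:=\min\{1,\dist(\cdot,S_0)/R\}$, which equals $y$ on $S_y$. Take $\phi'\in\Lip(1/R)$ with $\|\phi-\phi'\|_{L^1}\le\tau^2$. Since $r/R\le1/2-\tau/4$, the classifier $\1\{\phi'>1/2\}$ equals $y$ on $A_r(x)$ whenever $x\in S_y$ and $|\phi(x)-\phi'(x)|<\tau/4$. The exceptional set has $\gamma$-measure at most $4\tau$. Lemma~\ref{lem:radius} therefore gives
\begin{equation}
\min_{\mathcal F}L_r\le1-V_P(R)+4\mu_+\tau\le L_r^*+\eps/2.
\label{eq:lipapprox}
\end{equation}
The upper bound follows from \eqref{eq:erm}.

\medskip\noindent\emph{Lower bound.}
Suppose $\cR_{n,r}\le\eps$, and take an estimator with worst-case regret at most $3\eps/2$. Let $m:=\lceil1/\eps\rceil$ and $t_i:=(i-\frac12)/m$ for $1\le i\le m$. For $\phi\in\Lip(\eps/r)$, let $f_i:=\1\{\phi>t_i\}$. Run the estimator on covariates drawn from $\gamma$ with labels given by $f_i$, and call the result $\wh f_i$. Use the same covariates and internal randomness for all $i$.

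In the $i$th problem, $L_r^*\le\gamma\{|\phi-t_i|\le\eps\}$. The average of these bounds over $i$ is at most $3\eps$. Also, $\|\wh f_i-f_i\|_{L^1}\le L_r(\wh f_i)$, and $m^{-1}\sum_if_i$ is uniformly within $\eps/2$ of $\phi$. Thus $\wh\phi:=m^{-1}\sum_i\wh f_i$ satisfies $\E\|\wh\phi-\phi\|_{L^1}\le5\eps$.

Take any finite $20\eps$-packing of $\Lip(\eps/r)$. Each member is recovered within $10\eps$ with probability at least $1/2$. Some realization of the covariates and internal randomness therefore recovers half of the members, necessarily with distinct outputs. For a fixed realization there are at most $(m+1)^n$ outputs. The packing thus has at most $2(2+1/\eps)^n$ members.\qed

\subsection{Proof of Corollary~\ref{cor:lp}}

\emph{Upper bounds.}
The coordinatewise Gaussian distribution function contracts every $\ell_p$ norm and maps the Gaussian law to the uniform law. It is therefore enough to bound $H(1/r,\delta)$ for Gaussian $\gamma$ and fixed $\delta\in(0,1)$. Suppose every $\phi\in\Lip(1/r)$ is within $\delta/4$ in $L^2$ of the unit ball of one of $A$ subspaces, each of dimension at most $N$. Taking nets then gives
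\begin{equation}
H(1/r,\delta)\le\log A+N\log(12/\delta).
\label{eq:net}
\end{equation}
We use the Hermite expansion of $\phi$. Its squared coefficients of degree greater than $\lambda$ sum to at most $\E|\nabla\phi|^2/\lambda$. Recall that $\|\nabla\phi\|_q\le1/r$ almost everywhere.

If $p\le2$, then $|\nabla\phi|^2\le d^{2/p-1}r^{-2}$. By \eqref{eq:net} and \eqref{eq:Lambda},
\[
\log H(1/r,\delta)\le C\Lambda_d(d^{2/p-1}r^{-2})+C.
\]
With Theorem~\ref{thm:general}, this proves the upper bound in (ii), and in (iii) for $p\le2$.

If $p\ge2$, then $|\nabla\phi|\le1/r$, so degree $\lambda=Cr^{-2}$ suffices. In (iii) this gives $\log H\le Cd\log d$. For a second bound, let $\E_j$ integrate out coordinate $j$. Since $0\le\phi\le1$ and $q\le2$, the inequality of \citet{Pisier} gives
\[
\E(\phi-\E_j\phi)^2\le\E|\phi-\E_j\phi|^q\le(\pi/2)^q\,\E|\partial_j\phi|^q.
\]
Summing over $j$ shows that Hermite terms involving more than $s$ coordinates have total squared norm at most $3r^{-q}/s$. We may thus keep only $(1+d\lambda)^s$ terms, with $s=Cr^{-q}$. This gives $\log H\le Cr^{-q}\log d$ and completes the upper bound in (iii).

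Now let $p>2$, so that $q<2$, and let $r$ be fixed. Put $h_j:=r\partial_j\phi$ and $I_j:=\E|h_j|^q$. Then $|h_j|\le1$ and $\sum_jI_j\le1$. Let $T_t$ be the Ornstein--Uhlenbeck semigroup. For $\delta'>0$ and $t:=(\delta'r)^2$, we have $\|\phi-T_t\phi\|_{L^2}^2\le t\,\E|\nabla\phi|^2\le\delta'^2$. With $b:=\max\{q,1+e^{-2t}\}<2$, hypercontractivity gives
\[
\|T_th_j\|_{L^2}^2\le\|h_j\|_{L^b}^2\le I_j^{2/b}.
\]
Let $J:=\{j:I_j\ge\iota\}$, so that $|J|\le1/\iota$. Let $\Pi_J$ be conditional expectation given the coordinates in $J$. The Poincar\'e inequality and $\partial_jT_t=e^{-t}T_t\partial_j$ yield
\[
\|T_t\phi-\Pi_JT_t\phi\|_{L^2}^2\le r^{-2}\sum_{j\notin J}I_j^{2/b}\le r^{-2}\iota^{2/b-1}.
\]
This is at most $\delta'^2$ for a choice of $\iota$ that does not depend on $d$. Since $\Pi_J$ is an orthogonal projection, $\|\phi-\Pi_J\phi\|_{L^2}\le2\delta'$. Truncating $\Pi_J\phi$ at a bounded degree and applying \eqref{eq:net} gives $H(1/r,\delta)\le C\log d$. This proves the upper bound in (i).

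The function $\Pi_J\phi$ takes values in $[0,1]$ and has Lipschitz constant at most that of $\phi$. For small $\delta'$ it can therefore serve as $\phi'$ in the proof of \eqref{eq:lipapprox}. This gives the classifier on boundedly many coordinates. The same argument applies on the cube, because $\Pi_J$ commutes with the coordinatewise change of variables.

\medskip\noindent\emph{Lower bounds.}
The $d$ functions $\min\{1,\eps/r\}F(x_j)$ belong to $\Lip(\eps/r)$. Their pairwise $L^1$ distances equal $\min\{1,\eps/r\}/3$, which exceeds $20\eps$ when $r,\eps<1/60$. Theorem~\ref{thm:general} gives the lower bound in (i).

For (ii) and (iii), use the field of Lemma~\ref{lem:field}, with $\ell\le d$ and $k\ge1$ chosen so that
\begin{equation}
4\pi r\sqrt{k/\ell}\;\E\|G\|_q\le1/400.
\label{eq:choice}
\end{equation}
Let $P_X=\gamma$ and $P(Y=1\mid X)=\{1+\chi(w)\}/2$. By Lemma~\ref{lem:field}(iii), every estimator satisfies
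\[
\E L_r(\wh f)\ge\E L_0(\wh f)\ge\tfrac12-\tfrac12\sqrt{2n/Q(\ell,k)}.
\]
The classifier $\1\{w>0\}$ has expected ordinary risk $\frac12-\frac12\E|\chi(w)|\le\frac14$. An attack changes its prediction at $z$ only if
\[
|w(z)|\le D(z):=\sup_{\|v\|_p\le r}|w(z+v)-w(z)|.
\]
By Lemma~\ref{lem:field}(ii) and \eqref{eq:choice}, $\E D(z)\le1/400$. The displayed event thus has probability at most $\Pp\{|w(z)|\le1/20\}+20\,\E D(z)\le1/10$. It follows that
\[
\cR_{n,r}\ge\frac3{20}-\sqrt{\frac n{2Q(\ell,k)}},
\qquad\text{and hence}\qquad n^*(r,\eps)\ge\frac{Q(\ell,k)}{200}.
\]

We have $\E\|G\|_q\le C_q\ell^{1/q}$ for $q<\infty$ and $\E\|G\|_\infty\le\sqrt{2\log(2\ell)}$. For $1<p\le2$, take $\ell=d$ and $k=c\,d^{2/p-1}r^{-2}$. For $p=1$, take $\ell=d$ and $k=c\,d\,r^{-2}/\log(2d)$. For $p>2$, take $k=\ell=\lfloor\min\{d,cr^{-q}\}\rfloor$. Each choice satisfies \eqref{eq:choice} for a small constant $c$, and has $k\ge1$ for large $d$ in the cases covered by (ii) and (iii). The lower bounds now follow from \eqref{eq:Lambda}.\qed

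\end{document}
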